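# On the Complexity of Rigid-Body Contact with Coulomb Friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** In each time step, a rigid-body simulator must find contact impulses that prevent penetration and obey Coulomb's law of friction. We determine the complexity of this problem. In the plane, where a solution always exists, it is PPAD-complete for every fixed friction coefficient $\mu>0$. This holds even for identical disks on a square lattice and inverse-polynomial error. In space, under the usual condition for existence, computing an exact solution is FIXP-complete.

## 1 Introduction

Rigid bodies with dry friction are a basic model in robotics, computer graphics and granular mechanics. Painlevé [1895] observed that contact forces obeying Coulomb's law need not exist, and Baraff [1993] proved that deciding their existence is NP-complete. The accepted remedy is to solve for impulses and velocities over one time step [Moreau, 1988; Stewart and Trinkle, 1996; Anitescu and Potra, 1997; Jean, 1999]. This *one-step problem* always has a solution in the plane, and it has one in space under a mild condition.

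Whether a solution can be found in polynomial time has remained open. Lemke's algorithm solves the planar problem, but no polynomial bound is known for it. Iterative solvers have no general convergence guarantee [Acary et al., 2018], and some simulators replace Coulomb's law by a convex relaxation [Anitescu, 2006; Todorov, 2014].

The problem is often called NP-hard, by appeal to Baraff's theorem or to nonconvex optimization (see, e.g., [Kaufman et al., 2008]). Neither argument gives a lower bound for it. Indeed, the planar problem is total, so it is not NP-hard unless NP = coNP [Megiddo and Papadimitriou, 1991]. We prove the following.

**Informal Theorem 1.** *For every fixed positive friction coefficient, computing one time step of planar rigid-body dynamics is PPAD-complete, even if all bodies are identical disks.*

One step of such a simulation is therefore exactly as hard as finding a Nash equilibrium of a two-player game [Daskalakis et al., 2009; Chen et al., 2009].

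### 1.1 Discussion and Further Results

**The Friction Coefficient.** For $\mu=0$ the problem is a convex quadratic program and can be solved in polynomial time. Our result thus classifies the planar problem for every fixed coefficient. The hard instances have no walls, joints or unequal masses, and their initial velocities are bounded by a constant.

**Three Dimensions.** In space the friction cone is circular, and solutions can be irrational. The appropriate class is then FIXP [Etessami and Yannakakis, 2010].

**Informal Theorem 2.** *Computing an exact time step of spatial rigid-body dynamics is FIXP-complete.*

Consequently, finding a point close to an exact solution is as hard as finding a point close to an exact equilibrium of a three-player game. The spatial instances are less restricted than the planar ones. They use two convex shapes, some fixed bodies, and any one coefficient $\mu\in\{1/4,1/6,1/8,\dots\}$.

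**The Approach.** We use the method that Filos-Ratsikas, Giannakopoulos, Hollender, Lazos and Poças [2023] developed for first-price auctions. They simulate a generalized circuit with very few gate types. Each gadget reads its inputs without disturbing them, and keeps its output in range whatever the inputs are. For exact solutions, they take the nonlinear relation that the auction happens to supply and turn it into arithmetic by placing it in cycles.

In the auction, one-way influence comes from subjective beliefs. In mechanics every impulse has a reaction, so it must come from elsewhere. We let two perpendicular chains of bodies share a disk. Its two neighbours in the first chain rub against it and push it along the second chain, in proportion to the compression of the first. Their torques cancel, and the second chain exerts no force along the first. Most of the proof shows that *every* solution has this symmetry. In space, the circular cone also supplies a quadratic relation, which cycles turn into squaring.

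### 1.2 Related Work

The closest lower bound is that of Baraff [1993]. It also builds gadgets from sliding friction, but it relies on instances without a solution. To our knowledge, no hardness result was known for the total problem, even for arbitrary bodies.

Existence for polyhedral friction cones, which includes the planar case, is due to Stewart and Trinkle [1996] and Anitescu and Potra [1997]. For circular cones, see Stewart [2000] and Acary et al. [2011]. Anitescu and Hart [2004] showed that the solution set can be nonconvex for any positive coefficient. They also gave iterations that converge when the coefficient is small enough for the given configuration. Our coefficient is fixed before the configuration is chosen.

Recent FIXP-completeness results concern matching markets [Liu et al., 2026], anonymous games [Liu, 2026] and second-price auctions [Shimizu, 2026]. Our circuit arguments borrow the threshold games of Papadimitriou and Peng [2021] and the comparison cycle of Filos-Ratsikas, Hansen, Høgh and Hollender [2021]. They also use the classical reduction of squaring to inversion, as in Abrahamsen et al. [2022].

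## 2 Model and Notation

An instance in dimension 2 or 3 consists of the following rational data:

- a symmetric positive definite *mass matrix* $M$;
- a vector $v^0$ of initial linear and angular velocities, which includes the effect of external forces during the step;
- for each contact $c$, a friction coefficient $\mu_c\ge0$ and a matrix $H_c$.

For a velocity vector $v$, the relative velocity at $c$ is $u_c=H_cv=(u_c^n,u_c^t)$. The normal part $u_c^n$ is positive when the bodies separate. The tangential part $u_c^t$ has one coordinate in the plane and two in space.

We seek final velocities $v$ and impulses $r_c=(\lambda_c,\tau_c)$ such that

$$M(v-v^0)=\sum_c H_c^{\top}r_c, \tag{1}$$

$$\lambda_c\ge0,\qquad u_c^n\ge0,\qquad \lambda_cu_c^n=0, \tag{2}$$

$$|\tau_c|\le\mu_c\lambda_c,\qquad \tau_c=-\mu_c\lambda_c\,u_c^t/|u_c^t|\ \text{ whenever } u_c^t\neq0. \tag{3}$$

These express momentum balance, inelastic non-penetration and Coulomb's law.

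**Definition 1.** A pair $(v,r)$ is an *$\varepsilon$-solution* if it satisfies (1), and (2) and (3) hold after each $u_c$ is replaced by some vector within distance $\varepsilon$ of it. A $0$-solution is a *solution*.

A *release motion* is a velocity vector $\bar v$ whose relative velocities satisfy $\bar u_c^n\ge1+\mu_c|\bar u_c^t|$ at every contact. Its existence is the standard hypothesis for circular cones [Acary et al., 2011].

> **Planar-Friction.** *Input:* a planar instance and a rational $\varepsilon\ge0$. *Output:* an $\varepsilon$-solution.
>
> **Spatial-Friction.** *Input:* a spatial instance and a rational release motion. *Output:* a solution.

**Example 1.** A unit point mass on a horizontal floor, with $\mu=1/2$ and $v^0=(1,1,-1)$, has the unique solution $\lambda=1$, $\tau=-(1,1)/(2\sqrt2)$. So spatial instances can have only irrational solutions.

**Complexity Classes.** We use the following from Etessami and Yannakakis [2010]. An *SL-reduction* maps instances in polynomial time, and recovers each coordinate of a solution as a rational affine function of one coordinate. The class FIXP is closed under these reductions. It contains the problem of finding a fixed point of a self-map of a box, given by a well-defined circuit over $\{+,-,\times,/,\max,\min,\sqrt{\cdot}\}$ and rational constants. If the circuit uses only $+,-,\max,\min$ and multiplication by constants, then finding an exact rational fixed point is in PPAD.

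**Further Notation.** We write $[x]^+=\max\{0,x\}$. The map $\mathrm T_{[a,b]}$ truncates to $[a,b]$, and $\mathrm T=\mathrm T_{[0,1]}$.

Let $\Pi_\rho$ be the projection onto the ball of radius $\rho$ about the origin. It is odd, and 1-Lipschitz both in its argument and in $\rho$. It is also monotone: $(\Pi_\rho x-\Pi_\rho y)\cdot(x-y)\ge0$. For any $\theta>0$, condition (3) is equivalent to the well-known form [Alart and Curnier, 1991]

$$\tau_c=\Pi_{\mu_c\lambda_c}(\tau_c-\theta u_c^t). \tag{4}$$

### 2.1 Outline

Section 3 proves membership in FIXP and PPAD, and Section 4 proves hardness. Section 5 lists open questions. The appendix proves two lemmas about circuits.

## 3 Existence and Membership in PPAD and FIXP

Existence is known in both settings. We give fixed point proofs in the form that membership requires.

For any impulse vector $r$, define $v$ by (1) and let $u(r)=(H_cv)_c$. Write $\langle x,y\rangle_M=x^\top My$ and $K=\|v^0\|_M^2$. Then

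$$r\cdot u(r)=\langle v-v^0,v\rangle_M=\|v-v^0/2\|_M^2-K/4. \tag{5}$$

### 3.1 FIXP Membership

**Theorem 3.1.** *Spatial-Friction always has a solution and lies in FIXP.*

*Proof.* Let $R=1+K+\|\bar v\|_M^2$. For each contact take variables $\lambda_c\in[0,R]$, $d_c\in[-1,1]^2$ and $\tau_c\in[-\mu_cR,\mu_cR]^2$. With $u=u(r)$, consider the map

$$\lambda_c\mapsto \mathrm T_{[0,R]}(\lambda_c-u_c^n),\qquad d_c\mapsto\frac{d_c-u_c^t}{\max\{1,|d_c-u_c^t|\}},\qquad \tau_c\mapsto\mu_c\lambda_cd_c .$$

It is a continuous self-map of a box and has a circuit of polynomial size.

At a fixed point, $d_c=\Pi_1(d_c-u_c^t)$, so (3) holds. Moreover $\lambda_cu_c^n\le0$, and hence $r\cdot u\le0$. By (5), $\|v-v^0\|_M\le\sqrt K$. The release motion now gives

$$\sum_c\lambda_c\le\sum_c r_c\cdot\bar u_c=\langle v-v^0,\bar v\rangle_M<R.$$

So no $\lambda_c$ equals $R$, and (2) follows. ∎

### 3.2 PPAD Membership

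**Theorem 3.2.** *Planar-Friction always has an exact rational solution, and finding one lies in PPAD.*

*Proof.* Fix a rational $\theta>0$ and a rational $R>\sqrt{K/(4\theta)}$. Put $\tilde u=u(r)+\theta r$. On the box $\lambda_c\in[0,R]$, $|\tau_c|\le\mu_cR$, consider the map

$$\lambda_c\mapsto \mathrm T_{[0,R]}(\lambda_c-\tilde u_c^n),\qquad \tau_c\mapsto\Pi_{\mu_c\lambda_c}(\tau_c-\tilde u_c^t).$$

Since $\tau_c$ is a scalar, the map is piecewise linear, and finding a fixed point is in PPAD.

At a fixed point $r\cdot\tilde u\le0$, so (5) gives $\theta|r|^2\le K/4$. Thus $|r|<R$, and $(r,\tilde u)$ satisfies (2) and (3). Also $|\tilde u-u(r)|\le\sqrt{\theta K}/2$.

At each contact, (2) and (3) define a union of six polyhedra. There are two choices for which factor in (2) vanishes, and the contact sticks or slides in one of two directions. For each contact, select a polyhedron containing $(r_c,\tilde u_c)$. Now regard $r$ and $\tilde u$ as independent variables, and minimize $\|\tilde u-u(r)\|_\infty$ over the selected polyhedra.

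This is a linear program whose coefficients do not involve $\theta$. Its optimum is therefore either $0$ or at least $2^{-p}$, where $p$ is a fixed polynomial in the input size. If $\theta$ is chosen with $\theta K<4^{-p}$, the optimum is $0$, and an optimal point is an exact solution. ∎

## 4 Computational Hardness

Together with Section 3, the reductions of this section give our main results.

**Theorem 4.1.** *For every fixed rational $\mu>0$, Planar-Friction with coefficient $\mu$ at all contacts is PPAD-complete. This holds for $n$ identical homogeneous free disks centred at points of a square lattice, with initial velocities $O(1)$ and $\varepsilon=n^{-3}$.*

**Theorem 4.2.** *For every fixed integer $q\ge2$, Spatial-Friction with coefficient $\mu=1/(2q)$ at all contacts is FIXP-complete. This holds for homogeneous balls and spheroids, where some balls are fixed.*

In both reductions the bodies have disjoint interiors, and the contacts are exactly the points where two bodies touch.

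### 4.1 The Inhibitory Network Problem

Throughout, let $\gamma=(2\mu)^4$.

**Definition 2.** A *network* consists of nodes $i$ with rational *biases* $b_i\ge0$, and a multiset of directed *links*. For an assignment $z\ge0$, let

$$X_i=\gamma\sum_{\text{links }(j,i)}z_j.$$

The assignment is a *$\delta$-solution* if $|z_i-[b_i-X_i]^+|\le\delta$ for all $i$.

Parallel links give any weight that is a nonnegative integer multiple of $\gamma$.

**Lemma 4.3.** *For every rational $\gamma>0$ there is a constant $\delta>0$ such that finding a $\delta$-solution is PPAD-hard, even with biases and degrees bounded by constants.*

For exact solutions we add one type of node. Its equation is the one that the friction cone will supply.

**Definition 3.** A *curved node* $i$ has, besides its ordinary links, one incoming *curved link* $(k,i)$. This link does not count towards $X_i$, and we put $Y_i=\gamma z_k$. The bias must satisfy $b_i\ge\gamma\sum_j b_j$, where the sum is over all incoming links $(j,i)$ of both kinds.

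The constraint at a curved node is that $f_i:=b_i-X_i-z_i$ is nonnegative and that, if $Y_i\le5$,

$$Y_i^2=f_i^2+\left(\frac{\mu f_i\,(2X_i+f_i-2)}{10+f_i}\right)^2. \tag{6}$$

**Lemma 4.4.** *Let $\mu=1/(2q)$ for a fixed integer $q\ge2$. Finding an exact solution of a network with curved nodes is FIXP-hard.*

Both lemmas are proved in the appendix.

### 4.2 The Layout

Both reductions arrange the bodies along directed *lines* in a plane. There are four classes of lines, and every row crosses every column.

```
         class 3       class 1
          |   |         ^   ^
   <------+---+---------+---+------    class 2
          |   |         |   |
   -------+---+---------+---+----->    class 0
          v   v         |   |
```

At a crossing of classes $k$ and $k+1\pmod4$, the line of class $k$ is the *source* and the other is the *target*. We write $e_1$ for the direction of the source and $e_2$ for that of the target. Then $e_2=e_1^\perp$, where $\perp$ is the counterclockwise quarter turn. Subscripts $E,W,N,S$ stand for the directions $e_1,-e_1,e_2,-e_2$.

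Each line first meets all its *input crossings*, where it is the target. It then meets all its *output crossings*, where it is the source.

Each node $i$ gets a *main line* of class 0, with bias $b_i$. Each link $(j,i)$ gets three private *relay lines* of classes 1, 2 and 3, with bias 0. These lead from the main line of $j$ to that of $i$ through four crossings, which we call *active*. Within class 3, the relays of curved links are placed rightmost.

Let $B=1+\max_i b_i$ and $\Omega=4B(2\mu+1)^4$. Every crossing has a parameter $\sigma$:

- $\sigma=\Omega$ at the first three active crossings of a link;
- $\sigma=-\Omega$ at the last active crossing of an ordinary link;
- $\sigma=-10$ at the last active crossing of a curved link, which we call a *curved crossing*;
- $\sigma=0$ at all other crossings.

One body sits at each crossing and belongs to both lines. We call normal impulses *stresses*. The *load* on a body, along a line, is the component in that direction of the total friction impulse on it. Only bodies at crossings have nonzero loads. Along a line, (1) reads

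$$\text{momentum}=\text{initial momentum}+\text{load}+\text{stress behind}-\text{stress ahead}. \tag{7}$$

### 4.3 Reduction to Planar-Friction

**The reduction.** Take a network from Lemma 4.3. Let $\ell$ be the number of lines, and let the constant $\Delta$ bound the number of active crossings on a line. For a large integer constant $C$, set

$$L=C\ell^2,\quad h=\lceil\log_2L\rceil,\quad D=2h+2,\quad A=(\ell+1)D,\quad P=2\Delta\Omega+2+\Omega/\mu .$$

Constants in $O(\cdot)$ may depend on $\mu$, $\Delta$ and $B$, but not on $C$ or $\ell$. By increasing $C$, we can make $A/L$ smaller than any given positive constant.

All disks have radius 1, mass 1 and moment of inertia $1/2$. Their centres are points $(2x,2y)$ with $x,y$ integers. The rows lie at $y=D,2D,\dots$ and the columns at $x=D,2D,\dots$. Each line has a disk at every position from $-L$ to $A+L$.

Number the disks of a line from $-L$ to $A+L$ in its direction. Disks $0,\dots,A$ form its *core*, and the others form two *tails* of $L$ disks. Let $\lambda_k$ be the stress between disks $k-1$ and $k$. The *value* of the line is $z=\lambda_{A+1}$.

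All disks start at rest, with two exceptions.

1. On a line with bias $b$, disk $0$ has velocity $b+P$ along the line. The disk halfway between the last input crossing and the first output crossing has velocity $-P$ along the line. We call the contacts between these two disks *preloaded*.
2. At an active crossing, consider the two neighbours of the crossing disk on the source. Each moves so that its point of contact with the crossing disk has velocity $\sigma e_2$, and its opposite point is at rest.

Since $n\ge L$, it suffices to analyse an arbitrary $\varepsilon$-solution with $\varepsilon=L^{-3}$. Let $\Lambda$ be the largest of the stresses $\lambda_0,\dots,\lambda_{A+1}$ over all lines, and put $\eta=(\Lambda+1)/L$.

**Lines.** The tails act as heavy weights that keep the core almost still.

**Claim 1.** *On each line, every core disk has velocity $O(\eta)$ along the line, and one of $\lambda_0,\dots,\lambda_{A+1}$ is at most $3/L$.*

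*Proof.* Let $v_k$ be the velocity of disk $k$ along the line. We have $v_k-v_{k-1}\ge-\varepsilon$, and $|v_k-v_{k-1}|\le\varepsilon$ if $\lambda_k>0$. The line has at most $3L$ disks, so $v_j\le v_k+3L\varepsilon$ for $j\le k$. By (7), the rear and front tails have mean velocities $-\lambda_0/L$ and $\lambda_{A+1}/L$. This proves the first statement.

For the second, suppose that $\lambda_0,\dots,\lambda_{A+1}$ are all positive. Take the maximal run of disks that contains the core and is joined by positive stresses. Its part in the rear tail has momentum $-\lambda_0<0$. Hence some velocity in the run is negative, and all of them are at most $3L\varepsilon$. Its part in the front tail has momentum $\lambda_{A+1}$, which is therefore at most $3L^2\varepsilon=3/L$. ∎

**Crossings.** Fix a crossing disk, with final angular velocity $\omega$. For each direction $d\in\{\pm e_1,\pm e_2\}$, let $\lambda_d$ be the stress on that side and $t_d\,d^\perp$ the friction impulse that the disk receives there. The touching point of the neighbour has initial velocity $s_d\,d^\perp$, where $s_E=\sigma$, $s_W=-\sigma$ and $s_N=s_S=0$.

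The load along the source is $t_S-t_N$, and the load along the target is $t_E-t_W$. Angular momentum gives

$$\omega/2=t_E+t_W+t_N+t_S. \tag{8}$$

The next claim says that each of the four arms responds like a single point mass $m=1/(2\sqrt2)$. Note that $1/4<m<1/2$.

**Claim 2.** *For each $d$, we have $t_d=\Pi_{\mu\lambda_d}\big(m(s_d-\omega)\big)+O(\eta)$.*

*Proof.* Within this proof, number the disks $0,1,2,\dots$ from the crossing in direction $d$. Let $\nu_k$ be the stress between disks $k-1$ and $k$, and let $t_kd^\perp$ be the friction impulse that disk $k$ exerts on disk $k-1$. Thus $\nu_1=\lambda_d$ and $t_1=t_d$.

Disks $1,\dots,h$ lie in the core and have no load and no initial velocity along the line. By (7) and Claim 1, $\nu_{k+1}-\nu_k=O(\eta)$ for $1\le k\le h$.

A tangential impulse $p$ on a disk changes the velocity of its point of application by $3p$, and that of the opposite point by $-p$. So at their contact, the tangential velocity of disk $k$ relative to disk $k-1$ is

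$$s_d-\omega-3t_1-t_2+O(\eta)\quad(k=1),\qquad\qquad -(t_{k-1}+6t_k+t_{k+1})\quad(2\le k\le h).$$

The error for $k=1$ is the translation of the crossing disk, which Claim 1 bounds.

For $2\le k\le h$, equation (4) with $\theta=1/6$ gives

$$t_k=\Pi_{\mu\nu_k}\big(-(t_{k-1}+t_{k+1})/6\big)+O(\eta).$$

Since $|t_{k\pm1}|\le\mu\nu_k+O(\eta)$, the projection moves its argument by only $O(\eta)$. Thus $t_{k-1}+6t_k+t_{k+1}=O(\eta)$.

Let $\rho=3-2\sqrt2$, so that $\rho+1/\rho=6$, and put $a_k=t_{k+1}+\rho t_k$. The last relation says that $a_{k-1}=-\rho a_k+O(\eta)$. We have $|a_h|\le2\mu\Lambda$ and $\rho^{h-1}\le2/L$, so summing a geometric series gives $a_1=O(\eta)$.

The relative velocity at the first contact is therefore $s_d-\omega-(3-\rho)t_1+O(\eta)$. Now apply (4) with $\theta=1/(3-\rho)=m$. ∎

**Claim 3.** *We have $\Lambda=O(1)$, and $|\omega|\le\Omega+1$ at every crossing. Every preloaded contact has stress at least $1+\Omega/\mu$.*

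*Proof.* If $\omega>|\sigma|$, all four projections in Claim 2 are nonpositive, and (8) gives $\omega=O(\eta)$. The case $\omega<-|\sigma|$ is symmetric. So $|\omega|\le|\sigma|+O(\eta)$, and Claim 2 gives $|t_d|\le|\sigma|+O(\eta)$.

The absolute values of the loads on a line therefore sum to at most $2\Delta\Omega+O(A\eta)$. Summing (7) from the contact of small stress given by Claim 1, we obtain

$$\Lambda\le B+2P+2\Delta\Omega+O\big(A(\Lambda+1)/L\big).$$

For large $C$ this implies $\Lambda=O(1)$. Hence $\eta=O(1/L)$ and $|\omega|\le\Omega+1$.

Summing (7) from disk $0$ shows that a preloaded contact has stress at least $P-2\Delta\Omega-O(A/L)$. For large $C$ this is at least $1+\Omega/\mu$. ∎

**Claim 4.** *At every crossing, the load along the source is $O(1/L)$, and the load along the target is $2\,\Pi_{\mu\lambda_E}(m\sigma)+O(1/L)$.*

*Proof.* The two contacts on the target are preloaded, so $\mu\lambda_N,\mu\lambda_S\ge\Omega\ge m|\omega|$. By Claim 2, both $t_N$ and $t_S$ equal $-m\omega+O(1/L)$. This proves the first statement.

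By (7) and Claim 1, it follows that $\lambda_W=\lambda_E+O(1/L)$. Writing $\Pi=\Pi_{\mu\lambda_E}$, equation (8) becomes

$$(1/2+2m)\,\omega=\Pi\big(m(\sigma-\omega)\big)-\Pi\big(m(\sigma+\omega)\big)+O(1/L).$$

The difference of projections is zero or has the sign opposite to $\omega$. Hence $\omega=O(1/L)$, and Claim 2 gives the stated value of $t_E-t_W$. ∎

**Finishing the proof of Theorem 4.1.** Let $\zeta=A/L$, and consider a line with bias $b$ and value $z$. Past its preloaded contacts it has only output crossings. By Claims 1 and 4, every core stress there is $z+O(\zeta)$.

The contact of small stress from Claim 1 is not preloaded, so $\min\{\lambda_0,z\}=O(\zeta)$. Summing (7) over the core gives

$$z-\lambda_0=b+\sum 2\,\Pi_{\mu z'}(m\sigma)+O(\zeta).$$

Here the sum is over the active input crossings, and $z'$ is the value of the source at each. Since $z-\min\{\lambda_0,z\}=[z-\lambda_0]^+$, we conclude that

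$$z=\Big[\,b+\sum 2\,\Pi_{\mu z'}(m\sigma)\Big]^++O(\zeta). \tag{9}$$

On a main line all terms of the sum are nonpositive, so its value is at most $B$. By (9), the $k$-th relay of a link then has value at most $(2\mu+1)^kB$. Thus $\mu z'\le\Omega/4\le m\Omega$ for every line, and each term in (9) equals $\pm2\mu z'$, with the sign of $\sigma$.

Following a link $(j,i)$ through its four crossings, we see that it contributes $-\gamma z_j+O(\zeta)$ to the main line of $i$. So the values of the main lines form an $O(\zeta)$-solution of the network. For large $C$ this is a $\delta$-solution, and Lemma 4.3 completes the proof. ∎

The value of a line equals the momentum of its front tail. The problem is therefore hard even if only the final velocities are requested.

### 4.4 Reduction to Spatial-Friction

For FIXP-hardness both sources of error must disappear. We replace the tails by fixed balls, and the arms by a body that transmits no friction from one end to the other.

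**The lentil.** Balls have radius 1, mass 1 and moment of inertia $2/5$. A *lentil* is a solid spheroid of the same density, with semi-axis $1/2$ along its line and semi-axes $1$ across it. Its *poles* are its two extreme points along the line. It has mass $1/2$, and its moment of inertia about a transverse axis is $\frac12\cdot\frac{1/4+1}{5}=\frac18$.

A transverse impulse $p$ at one pole changes the velocity of that pole by $2p+2p=4p$. It changes the velocity of the other pole by $2p-2p=0$. In classical terms, each pole is the centre of percussion for the other. The transverse velocities of the two poles can be prescribed independently.

**The reduction.** Take a network from Lemma 4.4, and place its rows and columns at spacing 3 in a plane with normal $e_3=e_1\times e_2$. Put a free ball at each crossing. End each line with a fixed ball, centred 3 units past its last crossing. Put a lentil between any two consecutive balls of a line, and one directly behind its first ball.

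The bounding boxes of these bodies have disjoint interiors, and each body meets the boundary of its box only at the centres of the faces. The contacts are therefore exactly those between consecutive bodies of a line. The *value* $z$ of a line is the stress at its fixed ball.

All initial velocities are zero, except for the following.

1. The first lentil of a line with bias $b$ has momentum $b$ along the line.
2. At an active crossing, the two poles that touch the ball along the source have velocity $\sigma e_2$.
3. At a curved crossing, the two poles that touch the ball along the target have transverse velocity $\Omega e_3$. The ball has velocity $-2\mu(b-1)e_3$, where $b$ is the bias of the target.

For a release motion, give the $k$-th free body from the end of each line velocity $-k$ along that line, and give the balls no spin. Let each pole have the transverse velocity of the ball it touches. Then $\bar u^n=1$ and $\bar u^t=0$ at every contact.

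**Crossings.** Fix any solution, and a crossing ball with final velocity $V$ and spin $\omega$. Let $\lambda_d$ be the stress and $t_d$ the friction impulse, now a vector, that the ball receives on side $d$. Let $s_d$ be the initial transverse velocity of the pole on that side.

Put $\xi=(0,\omega_3,-\omega_2)$. The tangential velocities of the ball's surface at its four contacts are

$$c_E,\,c_W=(0,V_2,V_3)\pm\xi,\qquad c_N,\,c_S=(V_1,0,V_3)\pm(-\omega_3,0,\omega_1).$$

The pole has final transverse velocity $s_d-4t_d$. So (4) with $\theta=1/4$ gives

$$t_d=\Pi_{\mu\lambda_d}\big((s_d-c_d)/4\big)=\alpha_d(s_d-c_d)\quad\text{for some }\alpha_d\in[0,1/4]. \tag{10}$$

In particular, the load along the source is

$$g=\alpha_N(\omega_3-V_1)-\alpha_S(\omega_3+V_1). \tag{11}$$

**Claim 5.** *At every crossing, $|\omega_3|\le|V_1|$. If $V_1=0$, then $\xi=0$.*

*Proof.* It suffices to show that $|\omega_3|\ge|V_1|$ implies $\xi=0$. Take the inner product of $\frac25\omega=\sum_d d\times t_d$ with $(0,\omega_2,\omega_3)$. This gives

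$$\tfrac25|\xi|^2=(t_E-t_W)\cdot\xi-\alpha_N\omega_3(\omega_3-V_1)-\alpha_S\omega_3(\omega_3+V_1).$$

When $|\omega_3|\ge|V_1|$, the right side is at most $(t_E-t_W)\cdot\xi$. Since $s_E=s_W$, monotonicity of the projection would make this quantity nonpositive if $\lambda_E=\lambda_W$. In general, the Lipschitz dependence on the radius bounds it by $\mu|\lambda_E-\lambda_W|\,|\xi|$.

By (11), $|g|\le|\omega_3|/2$. By (7), $|\lambda_E-\lambda_W|\le|V_1|+|g|\le\frac32|\xi|$. As $\mu\le1/4$, we obtain $\frac25|\xi|^2\le\frac38|\xi|^2$, so $\xi=0$. ∎

By (2), the velocities along a line are nondecreasing, and they end with $0$ at the fixed ball. Say that a body *retreats* if its velocity along the line is negative. The retreating bodies form an initial segment of the line. If this segment is nonempty, the contact just ahead of it is opening and has zero stress.

**Claim 6.** *At every crossing, $V_1=0$, $\xi=0$ and $g=0$. If the source has value $z'$, then*

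$$t_E=t_W=\Pi_{\mu z'}\Big(\tfrac14\big((\sigma-V_2)e_2-V_3e_3\big)\Big). \tag{12}$$

*If the crossing is not curved, then also $V_3=0$.*

*Proof.* Since $V_1\le0$, Claim 5 and (11) give $g\ge0$. Suppose that the ball at some output crossing of a line retreats. Sum (7) from the first output crossing to the last retreating body. The left side is negative and the right side is nonnegative, a contradiction.

So $V_1=0$ at every crossing, and hence $\xi=0$ and $g=0$. By (7), both stresses on the source equal its value. Now (10) gives (12).

If the crossing is not curved, neither the ball nor the four touching poles start with a velocity along $e_3$. The balance equations for $V_3$ and $\omega_1$, together with (10), then give

$$V_3^2+\tfrac25\omega_1^2=\sum_d(t_d)_3(c_d)_3=-\sum_d\alpha_d(c_d)_3^2\le0.$$

So $V_3=0$. ∎

**Lines.** At a crossing that is not curved, the load along the target is thus $2\Pi_{\mu z'}((\sigma-V_2)/4)$. This is at least the *nominal load* $2\Pi_{\mu z'}(\sigma/4)$, with equality unless the ball retreats.

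**Claim 7.** *The values of the main lines satisfy $z_i=[b_i-X_i]^+$ at every ordinary node. No body retreats on the main line of a curved node.*

*Proof.* Summing (7) shows that a line with bias $b$ is in one of two states.

- (a) No body retreats, and $z$ equals $b$ plus the sum of all loads.
- (b) Some bodies retreat, and $b$ plus the sum of their loads is negative. Then $z$ is the sum of the remaining loads.

On a main line, (12) shows that every body that does not retreat has nonpositive load. Hence $z_i\le b_i$ at all nodes, including the curved ones.

On a relay all loads are nonnegative, so (a) holds and $z=2\min\{\mu z',\Omega/4\}$. By induction along a link, all values are at most $B$ and $z=2\mu z'$. The nominal loads on the main line of $i$ are therefore nonpositive and sum to $-X_i$.

Let $i$ be ordinary. In state (a), $z_i=b_i-X_i\ge0$. In state (b), $b_i-X_i<0$ and $z_i=0$. Either way, $z_i=[b_i-X_i]^+$.

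Let $i$ be curved. By (12), the load at its curved crossing is at least $-2\mu z'=-Y_i$. The condition on the bias in Definition 3 gives $b_i-X_i-Y_i\ge0$, which excludes (b). ∎

**Claim 8.** *The constraint of every curved node is satisfied.*

*Proof.* We drop the index $i$. At the curved crossing, $V_2=0$ by Claim 7. Let $-f$ be its load along the target. By (12), $f\ge0$ and

$$t_E+t_W=-f\,e_2-(fV_3/10)\,e_3.$$

The main line meets all its ordinary incoming links before this crossing. So $\lambda_S=b-X$ and $z=\lambda_N=b-X-f$, and $f$ is the quantity in Definition 3.

All four stresses at the ball are at most $B$, and $\mu\le1/4$. Hence $|V_3|\le3B/2$ and $|\omega_1|\le5B/4$. Since $\Omega\ge4B$, we have $(\Omega-V_3\mp\omega_1)/4\ge\mu B$. So (10) gives $t_N=\mu\lambda_Ne_3$ and $t_S=\mu\lambda_Se_3$.

Momentum along $e_3$ now reads

$$V_3=-2\mu(b-1)+\mu(2b-2X-f)-fV_3/10,$$

which gives

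$$\frac{fV_3}{10}=-\frac{\mu f(2X+f-2)}{10+f}.$$

The argument of the projection in (12) has length at least $5/2$, and the radius is $\mu z'=Y/2$. If $Y\le5$, it follows that $|t_E+t_W|=Y$. This is (6). ∎

**Finishing the proof of Theorem 4.2.** By Claims 7 and 8, the values of the main lines solve the network exactly. Each value is a single coordinate of $r$, and the instance is built in polynomial time. This is an SL-reduction, so Lemma 4.4 completes the proof. ∎

## 5 Conclusion and Future Directions

The one-step problem with Coulomb friction is PPAD-complete in the plane and FIXP-complete in space. Unless every problem in PPAD can be solved in polynomial time, no simulator can guarantee both a polynomial running time and Coulomb's law to inverse-polynomial accuracy.

Our hard instances prescribe the initial velocities of individual bodies. This leaves a natural special case open.

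**Open Problem.** *Is Planar-Friction PPAD-hard for a pile of disks in a container that starts at rest and is driven only by gravity?*

We also do not know whether planar hardness holds for constant $\varepsilon$ with bounded velocities. In space, it remains to decide whether FIXP-hardness holds for identical balls and for every rational $\mu>0$.

## Appendix A. Hardness of the Network Problems

### A.1 PPAD-hardness (Proof of Lemma 4.3)

A *threshold game* is a directed graph. For an assignment $x$ of values in $[0,1]$ to its vertices, let $S_i$ be the sum of $x_j$ over the in-neighbours $j$ of $i$. The assignment is a *$\kappa$-equilibrium* if, for every $i$:

- $S_i>1/2+\kappa$ implies $x_i\le\kappa$;
- $S_i<1/2-\kappa$ implies $x_i\ge1-\kappa$.

For some rational constant $\kappa\in(0,1/2]$, finding a $\kappa$-equilibrium is PPAD-hard, even with in- and out-degrees at most 3 [Papadimitriou and Peng, 2021; stated in this form by Chen et al., 2022].

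Let $w\ge2/\kappa$ be a fixed integer multiple of $\gamma$, and let $\delta=\kappa/(w+1)$. For each vertex $i$, create three nodes with the equations

$$p_i=\Big[w/2-w\sum_{j\to i}z_j\Big]^+,\qquad y_i=[1-wp_i]^+,\qquad z_i=[1-wy_i]^+.$$

Biases and degrees are bounded by constants. Given a $\delta$-solution, put $x_i=\min\{1,z_i\}$.

If $S_i>1/2+\kappa$, then $p_i\le\delta$. Hence $y_i\ge1-\kappa\ge1/2$, and so $z_i\le\delta\le\kappa$.

If $S_i<1/2-\kappa$, then $x_j=z_j$ for all in-neighbours $j$, and $p_i\ge w\kappa-\delta\ge1$. Hence $y_i\le\delta$, and so $z_i\ge1-\kappa$. Thus $x$ is a $\kappa$-equilibrium. ∎

### A.2 FIXP-hardness (Proof of Lemma 4.4)

A *generalized circuit* has variables in $[0,1]$, each constrained by one gate, with cycles allowed. Filos-Ratsikas et al. [2023, Proposition 5.4] proved that finding an exact solution is FIXP-complete for the gates

$$x_i=1-x_j,\qquad x_i=\mathrm T(x_j+x_k),\qquad x_i=x_j^2 .$$

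We represent each variable by a node of bias 1. Since $\gamma=q^{-4}$, all nonnegative integer weights are available. In an exact solution, every node satisfies $0\le z_j\le b_j$.

**Affine functions.** Let $\varphi$ be an affine function of node values with integer coefficients. For each $z_j$ with a positive coefficient, add a node $\bar z_j=[b_j-z_j]^+$ and substitute $z_j=b_j-\bar z_j$. Then $\varphi$ is a constant $b'$ minus a nonnegative combination of node values. A node with bias $[b']^+$ and these weights has value $[\varphi]^+$.

We also obtain $\mathrm T(\varphi)=[1-[1-\varphi]^+]^+$, at a node of bias 1. This implements the first two gates.

**Reciprocals.** Let $p$ be an affine function as above. Introduce a node $t$ of bias 1, and nodes

$$x=[p-t]^+,\qquad y=[q^4(p+t)]^+.$$

Add a curved node with $X=6qx$, with its curved link from $y$, and with a sufficiently large integer bias. Its quantity $f=b-X-z$ is an affine function with integer coefficients. Close the cycle by imposing

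$$t=\mathrm T(t+2-f).$$

We claim that $t=1/p$ whenever $2\le p\le4$. In that case $x=p-t\ge1$ and $Y=p+t\le5$, so (6) holds. Since $X\ge1$, the right side of (6) is strictly increasing in $f\ge0$. At $f=2$ it equals $4+(\mu X/3)^2=4+x^2$. Therefore $f-2$ has the same sign as

$$Y^2-x^2-4=4(pt-1).$$

If $f>2$, the cycle forces $t=0$, which contradicts $pt>1$. If $f<2$, it forces $t=1$, which contradicts $pt<1$. So $f=2$ and $t=1/p$.

**Squares.** For a variable $s\in[0,1]$, use three reciprocal gadgets to compute

$$t_1=\frac1{s+2},\qquad t_2=\frac1{s+3},\qquad t_3=\frac1{24(t_1-t_2)}=\frac{s^2+5s+6}{24}.$$

The inputs $s+2$, $s+3$ and $24(t_1-t_2)$ all lie in $[2,4]$. Then $s^2=\mathrm T(24t_3-5s-6)$.

The nodes for the variables and the nodes $t$ have bias 1, and every cycle passes through one of them. The remaining biases can therefore be chosen in order. Each gate uses a constant number of nodes and links, and each variable is the value of one node. This is an SL-reduction. ∎
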